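# Lattice convex chains with any number of vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a uniformly random lattice convex chain from $(0,0)$ to $(n,n)$ with exactly $k$ edges lies, after rescaling, within $O(k^{-1/2})$ of an arc of parabola, with Gaussian tails, for every possible $k$. For every $k\to\infty$ below the maximum, we find the limit law of the fluctuations and an asymptotic equivalent of the number of chains. The range in which the fluctuations are centred on the parabola is governed by the zeros of the zeta function. For a general endpoint $(n_1,n_2)$, the parabola is the limit shape if and only if $k\to\infty$ and $k=o(\min(n_1,n_2))$.

## 1. Introduction

A *convex chain* is a polygonal line starting at the origin, with vertices in $\mathbb Z^2$ and strictly increasing slopes in $[0,+\infty]$. The study of chains with as many edges as possible goes back to Jarník [12]. For the endpoint $(n,n)$, the maximal number of edges is $M=M(n)\sim3\pi^{-2/3}n^{2/3}$ (Acketa and Žunić [1]). Limit shapes of extremal polygons were found by Žunić [20], Martin [13], and Bárány and Prodromou [3].

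Typical chains were described by Bárány [2], Sinaĭ [15] and Vershik [18]; see also [5, 19]. Once rescaled, they approach the arc
$$\mathcal P=\{(x,y)\in[0,1]^2:\sqrt y+\sqrt{1-x}=1\}.$$
Buffière and Marchal [6] proved a Donsker-type theorem for their fluctuations. A central limit theorem for a continuous model is due to Bárány, Rote, Steiger and Zhang [4].

Vershik asked what happens when the number $k$ of edges is constrained. Bureaux and Enriquez [8] answered as follows.

**(a)** A random chain with at most $k$ edges converges to $\mathcal P$ when $n,k\to\infty$.

**(b)** If $\log n=o(k)$, a fixed deviation $\eta$ has probability at most $e^{-c\eta^2k(1+o(1))}$.

**(c)** The logarithm of the number of chains has an explicit equivalent. The number itself is equivalent to $\frac1{k!}\binom{n-1}{k-1}^2$ if $k=o(n^{1/2}(\log n)^{-1/4})$.

Their estimates require $n_1\asymp n_2$ for the endpoint, and a bounded weight per vertex, which means $k\le(1-\varepsilon)M$. The proof of (b) loses a power of $n$, so it does not reach the scale of the fluctuations. In [9] they related the unconstrained count to the Riemann Hypothesis.

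### 1.1. Main results

Let $\Pi(n_1,n_2;k)$ be the set of chains with endpoint $(n_1,n_2)$ and $k$ edges. When $n_1=n_2=n$, we denote it by $\Pi(n;k)$, its cardinality by $p(n;k)$ and its uniform measure by $\mathbb P_{n,k}$. We rescale the two axes so that the chain ends at $(1,1)$, and write $d_H$ for its Hausdorff distance to $\mathcal P$.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for all $n\ge1$, all $1\le k\le M(n)$ and all $\eta>0$,*
$$\mathbb P_{n,k}[d_H>\eta]\le Ce^{-ck\eta^2}.$$

This contains (a), since by (c) the number of edges of a random chain with at most $k$ edges tends to infinity in probability.

For a chain with edges $(a_i,b_i)$, put
$$\Delta(t)=\frac12\sum_i\Big(t\frac{a_i}{n_1}-(1-t)\frac{b_i}{n_2}\Big)_+-\frac{t^2}2,\qquad 0\le t\le1.\tag{1}$$
We shall see that $d_H\asymp\|\Delta\|_\infty$. The function
$$\psi_t(\tau)=(t-\tau)_+-t^2(2-t)(1-\tau)+t^2(1-t)\tau$$
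is the projection of $(t-\tau)_+$ in $L^2[0,1]$ orthogonally to the affine functions. Let $\mathcal G(t)=\int_0^1\psi_t\,dW$, where $W$ is a Brownian motion. This Gaussian process has variance $t^3(1-t)^3/3$.

**Theorem 2.** *There are explicit numbers $\sigma=\sigma_{n,k}$ and deterministic functions $B=B_{n,k}$ such that, when $k\to\infty$ with $k<M(n)$,*
$$(\Delta-B)/\sigma\Longrightarrow\mathcal G\quad\text{in }C[0,1]\text{ under }\mathbb P_{n,k}.$$
*Moreover $\|B\|_\infty\le Ck^{-1/2}e^{-c\sqrt{\log n}}$, and $\sigma\asymp k^{-1/2}(1-k/M)^{1/4}$ whenever $M-k\ge(\log n)^3$.*

Thus $d_H$ has exact order $k^{-1/2}$ when $k\le(1-\varepsilon)M$, and the rate in Theorem 1 is optimal. Closer to the maximum, the fluctuations shrink and compete with the arithmetic term $B$.

**Theorem 3.** *Let $\frac12\le\Theta<1$. The following are equivalent.*

1. *The function $\zeta$ has no zero with real part greater than $\Theta$.*
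2. *For every $\varepsilon>0$, we have $\Delta/\sigma\Rightarrow\mathcal G$ whenever $k\to\infty$ and $M-k\ge n^{(4\Theta-2)/3+\varepsilon}$.*

In particular, the Riemann Hypothesis holds if and only if the fluctuations are centred on the parabola for all $k\le M-n^\varepsilon$. This is a relative of the Franel–Landau criterion for Farey fractions [11]. The case $\Theta=7/8$ of statement 1 has been announced in [14]. It would give the range $k\le M-n^{1/2+\varepsilon}$, but we do not use it.

**Theorem 4.** *(i) Along any sequence of nonempty sets $\Pi(n_1,n_2;k)$, the distance $d_H$ tends to $0$ in probability if and only if $k\to\infty$ and $k/\min(n_1,n_2)\to0$.*

*(ii) There is a sequence with $n_1/n_2\to1$ along which $\Pi(n_1,n_2;k)$ is a single chain and $\sqrt k\,d_H\to\infty$.*

By (ii), Theorem 1 does not extend even to nearly square boxes. We do not determine the optimal rate in rectangles, nor the shapes that replace $\mathcal P$ when $k\asymp\min(n_1,n_2)$. Unbalanced endpoints were studied for bipartite partitions by Bureaux [7].

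### 1.2. Organization of the paper

Section 2 encodes chains by primitive vectors. Section 3 studies the Gibbs measure of [8], which modifies that of Sinaĭ. Its main point is a local limit theorem that remains valid when the weight per vertex is unbounded, and this yields the enumeration (Theorem 5). Section 4 proves Theorems 1 and 2 for $k\ge n^{1/4}$, and Section 5 treats smaller $k$. Sections 6 and 7 prove Theorems 4 and 3.

We write $\ll$ for $O(\cdot)$. Terms $n^{o(1)}$ are uniform in $k$. We may assume throughout that $n$ is large.

## 2. Chains and primitive vectors

Let $\mathbb X$ be the set of primitive vectors of $\mathbb Z_+^2$. As in [12, 15], a chain is identified with the finitely supported function $\omega:\mathbb X\to\mathbb Z_+$ such that its edges are the nonzero vectors $\omega(x)x$. Set
$$I_x=\mathbf 1_{\omega(x)>0},\quad K=\sum_xI_x,\quad X=\sum_x\omega(x)x,\quad|x|=x_1+x_2,\quad\tau(x)=x_2/|x|.$$
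On $\Pi(n;k)$, formula (1) reads
$$\Delta(t)=\frac1{2n}\sum_x\omega(x)|x|(t-\tau(x))_+-\frac{t^2}2.$$

The maximum of $ty_1-(1-t)y_2$ is $t^2$ on $\mathcal P$ and $t^2+2\Delta(t)$ on the rescaled chain. Hence $2\|\Delta\|_\infty\le d_H$. Conversely, add the quadrant $\mathbb R_-\times\mathbb R_+$ to both curves. Comparing support functions, each of the two resulting convex sets contains the translate of the other by $2\|\Delta\|_\infty(-1,1)$. Therefore
$$2\|\Delta\|_\infty\le d_H\le2\sqrt2\,\|\Delta\|_\infty.\tag{2}$$

The *shell* $\{x\in\mathbb X:|x|=j\}$ has $N_j$ elements, where $N_1=2$ and $N_j=\varphi(j)$ for $j\ge2$. We use the classical estimates $N_j=j^{1-o(1)}$ and
$$N(y):=\sum_{j\le y}N_j=3y^2/\pi^2+O(y\log(2+y)).\tag{3}$$
Put $e_j(t)=\sum_{|x|=j}(t-\tau(x))_+-N_jt^2/2$.

**Lemma 1.** *(i) If $\psi$ has bounded variation, then*
$$\sum_{|x|=j}\psi(\tau(x))=N_j\int_0^1\psi+O\big(j^{o(1)}\|\psi\|_{BV}\big),$$
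*where $\|\psi\|_{BV}$ is the sum of the supremum norm and the total variation.*

*(ii) With $q_d(t)=\{dt\}(1-\{dt\})/(2d)$, we have*
$$e_j=\sum_{d\mid j}\mu(j/d)q_d+\mathbf 1_{j=1}q_1.$$
*Consequently $|e_j|\ll\log2j$, and $|\sum_{j\le y}e_j|\ll\mathcal E(y)$ for $y\ge1$, with $\mathcal E(y)=ye^{-c\sqrt{\log y}}$. Under statement 1 of Theorem 3, one may take $\mathcal E(y)=y^{\Theta+\varepsilon}$ for any $0<\varepsilon<1-\Theta$.*

*Proof.* For $j\ge2$, the values of $\tau$ on the shell are the reduced fractions $a/j$. Möbius inversion expresses a sum over them through Riemann sums of mesh $1/d$, with $d\mid j$. This gives (i).

A direct computation gives $\sum_{a=1}^d(t-a/d)_+-dt^2/2=q_d(t)-t/2$, and $e_1=2q_1$. The formula for $e_j$ follows. Summing it,
$$\sum_{j\le y}e_j=q_1+\sum_{d\le y}q_d\sum_{i\le y/d}\mu(i).$$
We conclude from $0\le q_d\le1/(8d)$ and the classical bound $\sum_{i\le y}\mu(i)\ll\mathcal E(y)$, valid in both cases (see [16]). ∎

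For $\rho>0$, define the *excess* of a chain by
$$D_\rho=|X|-\rho K+\sum_x(\rho-|x|)_+=\sum_x\big||x|-\rho\big|\,\big|I_x-\mathbf 1_{|x|\le\rho}\big|+\sum_x|x|(\omega(x)-I_x).\tag{4}$$
It is nonnegative. Let $n_J^*=\frac12\sum_{|x|\le J}|x|$, and define the integer $J=J(n)$ by $n_J^*\le n<n_{J+1}^*$. By (3), $2n=2J^3/\pi^2+O(J^2\log J)$. The next lemma rests on the greedy construction of [12, 1].

**Lemma 2.** *Every chain of $\Pi(n;M)$ satisfies $D_{J+1}<2(J+1)$ and $d_H\ll M^{-1/2}$.*

*Proof.* Take all vectors with $|x|\le J$, together with $\lfloor(n-n_J^*)/(J+1)\rfloor$ pairs $\{(x_1,x_2),(x_2,x_1)\}$ from shell $J+1$. Lengthen the horizontal and vertical edges so as to reach $(n,n)$. This chain has $D_{J+1}<2(J+1)$. At fixed endpoint, $D_{J+1}$ decreases with $K$, so the same bound holds for maximal chains. In particular $M=N(J)+O(J)\asymp J^2$.

For $|x|\ne J+1$ we have $|x|\le(J+2)\,\big||x|-J-1\big|$. So (4) gives $\sum_x|x|\,|\omega(x)-\mathbf 1_{|x|\le J}|\ll J^2$. Also $n-n_J^*\ll J^2$, and Lemma 1 gives
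$$\sum_{j\le J}je_j\ll J^2.\tag{5}$$
Hence $\|\Delta\|_\infty\ll J^2/n\ll M^{-1/2}$. ∎

This proves Theorem 1 for $k=M$.

## 3. Combinatorial analysis up to the maximal number of vertices

In Sections 3 and 4 we assume $n^{1/4}\le k<M$, and put $m=M-k$. Following [8], for $\beta>0$ and $\lambda=e^\gamma>0$, let
$$\mathbb P(\omega)=Z^{-1}e^{-\beta|X|}\lambda^K,\qquad Z=\prod_{x\in\mathbb X}\Big(1+\frac\lambda{e^{\beta|x|}-1}\Big).$$
Conditioned on $\{X=(n,n),K=k\}$, this measure is $\mathbb P_{n,k}$. We shall calibrate it so that $\mathbb E|X|=2n$ and $\mathbb EK=k$. By symmetry we then have $\mathbb EX=(n,n)$. Let $Q$ be the covariance matrix of $(K,X_1,X_2)$.

**Theorem 5.** *Uniformly for $n^{1/4}\le k<M(n)$, the calibrated parameters satisfy*
$$p(n;k)\sim\frac{Z\,e^{2n\beta}\lambda^{-k}}{(2\pi)^{3/2}\sqrt{\det Q}}.$$
*If $(\log n)^3\le M-k=o(n^{2/3})$, then*
$$\log p(n;k)\sim2\pi^{2/3}n^{1/3}\sqrt{M-k}.$$

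*Remark.* For bounded $\lambda$, the first formula follows from the local limit theorem of [8]. Together with (c), it gives an equivalent for every $k<M$. The second formula is the analogue of Bethe's formula for the level density of a degenerate Fermi gas.

*Remark.* The value $k=M$ has to be excluded from Theorems 2 and 5. Indeed, when $n=n_J^*$, formula (4) with $\rho=J+\frac12$ shows that there is only one maximal chain.

### 3.1. Calibration of the parameters

Under $\mathbb P$, the variables $\omega(x)$ are independent. Write $s=\beta|x|$. Given $I_x=1$, the variable $\omega(x)-1$ is geometric with ratio $e^{-s}$. The quantities $\mathbb EI_x$, $\mathbb E\omega(x)$ and $\operatorname{Var}\omega(x)$ are respectively
$$f(s)=\frac\lambda{e^s-1+\lambda},\qquad g(s)=\frac{f}{1-e^{-s}},\qquad v(s)=-g'(s)=\frac{f\,(1-f+e^{-s})}{(1-e^{-s})^2}.$$
We use the following scales:
$$\ell=\min(\lambda,1),\qquad L=1+\gamma_+,\qquad T=1/\beta,\qquad R=LT,\qquad V=\ell RT.$$
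Here $R$ is the typical length of an edge, and $V$ measures the number of sites that actually fluctuate.

For $\lambda\ge1$ we have
$$|f-\mathbf 1_{s\le\gamma}|\le e^{-|s-\gamma|},\qquad0\le g-f\le1/(e^s-1).\tag{6}$$
For $\lambda\le1$ we have $f\le\lambda/(e^s-1)$. In both cases,
$$f\ll\ell(1+s^{-1})\min(1,e^{L-s}),\qquad f(1-f)\ll\ell(1+s^{-1})e^{-|s-L|},\tag{7}$$
and $f\gg\ell$ for $s\le L$.

**Lemma 3.** *The calibration exists and is unique. It satisfies $\beta\ll1$, $k\asymp\ell R^2$ and $n\asymp\ell R^3$. Consequently*
$$n^{1/3}\ll R\ll n,\qquad V\gg n^{1/4},\qquad n\beta\asymp kL\asymp n^2/(R^2V).$$

*Proof.* Calibrated parameters are the critical points of the strictly convex function $\Phi(\beta,\gamma)=\log Z+2n\beta-\gamma k$. The sets $\Pi(n;k\pm1)$ are nonempty, since one can delete vertices from a maximal chain. Hence $\Phi\ge|\gamma|$. For bounded $\gamma$, $\Phi$ tends to infinity as $\beta\to0$ or $\beta\to\infty$. So $\Phi$ has a unique critical point.

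Comparing the mean of (4) with its value on a maximal chain, and using Lemma 2, we get
$$\mathbb ED_\rho\ge\rho m,\qquad\mathbb ED_{J+1}=(J+1)m+O(J).\tag{8}$$

Suppose that $\beta\ge1$. If $\gamma\le\beta$, then $g(\beta j)\ll e^{-j}$, which forces $n\ll1$. So $\rho=\gamma/\beta>1$, and (6) gives
$$\rho\le\mathbb ED_\rho\ll\sum_jj|j-\rho|e^{-\beta|j-\rho|}+\sum_j\frac{j^2}{e^{\beta j}-1}\ll\frac\rho\beta.$$
Thus $\beta\ll1$.

Summing (7), with $g\le(1+s^{-1})f$, gives $k\ll\ell R^2$ and $n\ll\ell R^3$. The sites with $|x|\le R$ give the reverse bounds. Finally, $V\asymp k$ if $\lambda\le1$, and $V\gg R$ otherwise. ∎

### 3.2. Moments

Define
$$\sigma^2=\frac{\operatorname{Var}|X|}{4n^2},\qquad B(t)=\frac1{2n}\sum_jj\,g(\beta j)\,e_j(t).\tag{9}$$
Let $r=\lceil R\rceil$, and call the shells $r\le j\le r+\lceil T\rceil$ *active*. On them, $j\asymp R$ and $L\le s\le L+O(1)$. Hence, at an active site,
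$$\mathbb P[\omega(x)=0]\,\mathbb P[\omega(x)=1]\gg\ell.\tag{10}$$
It follows that $\operatorname{Var}|X|\ge n^{-o(1)}R^2V$.

The law of the vector
$$U_x=\big(I_x,\ \beta(|x|\omega(x)-rI_x),\ |x|\omega(x)/R\big)$$
depends only on $|x|$. Let $\Sigma$ be the covariance matrix of $\sum_xU_x$.

**Lemma 4.** *For $p\in\{2,3\}$, we have $\sum_x\mathbb E\|U_x-\mathbb EU_x\|^p\ll V$. If $a,a':[0,1]\to\mathbb R^3$ have bounded variation, then*
$$\operatorname{Cov}\Big(\sum_xa(\tau(x))\cdot U_x,\sum_xa'(\tau(x))\cdot U_x\Big)=\int_0^1a\cdot\Sigma a'\,d\tau+O\Big(n^{o(1)}\frac VR\|a\|_{BV}\|a'\|_{BV}\Big).$$

*Proof.* Write
$$U_x=I_x\,(1,\ s-\beta r,\ s/L)+(\omega(x)-I_x)\,(0,\ s,\ s/L),$$
and note that $\beta r=L+O(1)$. By (7),
$$\mathbb E\|U_x-\mathbb EU_x\|^p\ll f(1-f)(1+|s-L|)^p+fe^{-s}(1+s)^p\ll\ell(1+s^{-1})\big(e^{-|s-L|/2}+e^{-s/2}\big).$$
Summing over $j$ with weight $N_j\le2j$ gives $O(V)$. Summing with weight $j^{o(1)}$ gives $n^{o(1)}\ell T=n^{o(1)}V/R$. The second assertion therefore follows from Lemma 1(i), applied shell by shell. ∎

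The first assertion uses only $\beta\ll1$, not the calibration. So it also gives
$$\operatorname{Var}_{\beta',\lambda}|X|\ll R^2V\qquad\text{for }|\beta'-\beta|\le\beta/2.\tag{11}$$

### 3.3. A uniform local limit theorem

Let $\mathbb X^+=\{x:\tau(x)>1/2\}$. For $A\in\{\mathbb X,\mathbb X^+\}$, let
$$S_A=\sum_{x\in A}\big(I_x,\ |x|\omega(x)-rI_x,\ x_2\omega(x)\big)\in\mathbb Z^3,$$
and let $Q_A$ be its covariance matrix. The vector $S_{\mathbb X}$ is a unimodular transform of $(K,X_1,X_2)$, so $\det Q_{\mathbb X}=\det Q$. For $\theta\in\mathbb R^3$, put
$$|\theta|_*^2=V(\theta_1^2+T^2\theta_2^2+R^2\theta_3^2).$$
Let $\langle z\rangle$ denote the distance from $z$ to $2\pi\mathbb Z$.

**Lemma 5.** *For $\theta\in[-\pi,\pi]^3$,*
$$H(\theta):=\ell\sum_{x\in\mathbb X^+\text{ active}}\big\langle\theta_1+\theta_2(|x|-r)+\theta_3x_2\big\rangle^2\ge n^{-o(1)}\min(V,|\theta|_*^2).$$

*Proof.* We use the following elementary fact. If $|z|\le\pi$ and $D\ge1$ is an integer, then some integer $1\le d\le D$ satisfies $\langle dz\rangle\ge\frac12\min(1,D|z|)$.

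Apply it to $z=\theta_3$ and $D=\lfloor R/4\rfloor$. Let $j$ be an odd active index with $\nu$ distinct prime factors. By inclusion–exclusion, the number of $a\in(j/2,j-d)$ such that $a$ and $a+d$ are both coprime to $j$ is at least
$$\frac j4\prod_{p\mid j}\Big(1-\frac2p\Big)-O(3^\nu)\ge Rn^{-o(1)}.$$
Each such pair of sites contributes $\gg\ell\langle d\theta_3\rangle^2$ to $H$, and a site belongs to at most two pairs. There are $\gg T$ odd active indices. Hence
$$H(\theta)\ge n^{-o(1)}V\min(1,R^2\theta_3^2).\tag{12}$$

Next let $\alpha=\min(1,\theta_1^2+T^2\theta_2^2)$. We claim that
$$\sum_{i=0}^{\lceil T\rceil}\langle\theta_1+i\theta_2\rangle^2\gg T\alpha.$$
This is clear if $\lceil T\rceil|\theta_2|\le|\theta_1|/2$. Otherwise, pair $i$ with $i+d$, where $d$ is given by the fact above for $z=\theta_2$ and $D=\lceil T/2\rceil$.

Each active shell has at least $Rn^{-o(1)}$ sites in $\mathbb X^+$, and $x_2\ll R$ on them. If $R^2\theta_3^2\le c\alpha$ with $c$ small enough, the claim therefore gives $H(\theta)\ge n^{-o(1)}V\alpha$, which is enough. Otherwise (12) is enough. ∎

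By (10), Lemma 5 and homogeneity on one side, and Lemma 4 on the other,
$$n^{-o(1)}|\theta|_*^2\le\operatorname{Var}(\theta\cdot S_A)\ll|\theta|_*^2\qquad(\theta\in\mathbb R^3).\tag{13}$$
In particular $\log\det Q_A=O(\log n)$.

**Proposition 6.** *Fix a bounded function $\psi$, and let*
$$Y=\frac1{2n\sigma}\sum_{x\in A}\psi(\tau(x))\,|x|\,(\omega(x)-\mathbb E\omega(x)).$$
*Uniformly in $y\in\mathbb Z^3$,*
$$\mathbb E[e^{iY};S_A=y]=\frac1{(2\pi)^3}\int_{\mathbb R^3}e^{-i\theta\cdot(y-\mathbb ES_A)-\frac12\operatorname{Var}(\theta\cdot S_A+Y)}\,d\theta+o\big((\det Q_A)^{-1/2}\big).$$

*Proof.* Let $\phi(\theta)$ be the expectation of $\exp(i\theta\cdot(S_A-\mathbb ES_A)+iY)$. We apply Fourier inversion on $[-\pi,\pi]^3$. Note that $\operatorname{Var}Y\le\sup\psi^2$, and that $R/(n\sigma)\le n^{o(1)}V^{-1/2}$.

Suppose first that $|\theta|_*\le n^{1/100}$. This region lies inside the cube. By Lemma 4, the third absolute moments of the independent centred summands add up to at most $n^{3/100+o(1)}V^{-1/2}=o(1)$. Hence, uniformly,
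$$\phi(\theta)=(1+o(1))\,e^{-\frac12\operatorname{Var}(\theta\cdot S_A+Y)}.$$
The integral of this Gaussian function over $\mathbb R^3$ is at most $(2\pi)^{3/2}(\det Q_A)^{-1/2}$, so the error is acceptable.

On the rest of the cube, we use the following bound. If a random variable takes two values differing by $z$ with probabilities $p_0$ and $p_1$, its characteristic function at $1$ has modulus at most $\exp(-cp_0p_1\langle z\rangle^2)$. Apply this at the active sites of $\mathbb X^+$, with $\omega(x)\in\{0,1\}$.

Let $c_x$ be the coefficient of $\omega(x)$ in $Y$. We have $\langle z+c_x\rangle^2\ge\frac12\langle z\rangle^2-c_x^2$. By (10), the sum of $\ell c_x^2$ over active sites is $\ll\operatorname{Var}Y\ll1$. So Lemma 5 gives
$$|\phi(\theta)|\ll e^{-cH(\theta)}\ll\exp(-n^{1/100}).$$
This is negligible. By (13), so is the Gaussian integral over $|\theta|_*>n^{1/100}$. ∎

Taking $\psi=0$ and $y=\mathbb ES_{\mathbb X}$ proves the first formula of Theorem 5. The next consequence removes the polynomial loss in (b).

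**Corollary 7.** *If an event $E$ depends only on the sites with $\tau(x)\le1/2$, then $\mathbb P_{n,k}(E)\ll\mathbb P(E)$.*

*Proof.* By independence and Proposition 6,
$$\mathbb P_{n,k}(E)\le\mathbb P(E)\,\frac{\sup_y\mathbb P[S_{\mathbb X^+}=y]}{\mathbb P[S_{\mathbb X}=\mathbb ES_{\mathbb X}]}\ll\mathbb P(E)\sqrt{\frac{\det Q_{\mathbb X}}{\det Q_{\mathbb X^+}}}.$$
Apply Lemma 4 with $a(\tau)=(\theta_1,T\theta_2,R\theta_3\tau)$, and with its restriction to $\tau>1/2$. The variances of $\theta\cdot S_{\mathbb X}$ and $\theta\cdot S_{\mathbb X^+}$ are the integrals of $a\cdot\Sigma a$ over $[0,1]$ and $[\frac12,1]$, up to errors $n^{o(1)}|\theta|_*^2/R$. These errors are negligible by (13).

The function $a\cdot\Sigma a$ is a nonnegative polynomial of degree at most two. Its two integrals are therefore comparable, by equivalence of norms. So the two quadratic forms are comparable, and so are their determinants. ∎

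### 3.4. The parameters near the maximum

**Lemma 8.** *Suppose that $m\ge(\log n)^3$. Then $L\asymp\sqrt{M/m}$ and $\sigma^2\asymp1/(kL)$. If moreover $m=o(M)$, then*
$$T^2\sim m,\qquad\gamma/\beta=J+o(T),\qquad\Phi(\beta,\gamma)\sim2JT.$$

*Proof.* Passing to a subsequence, either $\gamma$ is bounded above or $\gamma\to\infty$.

In the first case, $L\asymp1$ and $T\asymp R$, and we must show that $m\asymp M$. We may assume $k\ge M/2$, so that $R\asymp n/k\asymp J$. Each site with $J/4\le|x|\le J/2$ is then empty with probability $\gg1$. So $\mathbb ED_{J+1}\gg J^3$, and (8) gives $m\gg J^2$.

In the second case, put $\rho=\gamma/\beta$, so that $\rho\sim R$ and $T=o(R)$. By (6) and (8), $\rho m\le\mathbb ED_\rho\ll RT^2$. Hence $T/\log n\to\infty$.

Let $F(y)=1/(1+e^y)$. We have
$$0\le f(s)-F(s-\gamma)\le\lambda^{-1/2}e^{-s/2}$$
and
$$0\le\log\Big(1+\frac\lambda{e^s-1}\Big)-\log(1+e^{\gamma-s})\le-\log(1-e^{-s}).$$
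With (6) and partial summation from (3), these give
$$2n=\sum_x|x|F(\beta|x|-\gamma)+O(T^3)=\frac2{\pi^2}\rho^3+O(RT^2+R^2\log R),$$
$$\mathbb ED_\rho\sim\frac{12}{\pi^2}\,\rho T^2\int_0^\infty yF(y)\,dy=\rho T^2,$$
$$\Phi-\beta\,\mathbb ED_\rho=\log Z-\beta\sum_x(\rho-|x|)_+\sim\frac{12}{\pi^2}\,\rho T\int_0^\infty\log(1+e^{-y})\,dy=\rho T.$$
The first line yields $|\rho-J|\ll T^2/R+\log R=o(T)$. The other two yield $\Phi\sim2JT$.

By (6), $|N(y)-k|\ll RT$ for $|y-\rho|\le T$. Therefore
$$\mathbb ED_\rho-\mathbb ED_{J+1}=\int_{J+1}^\rho(N(y)-k)\,dy=o(RT^2).$$
Now (8) gives $m\sim T^2=o(M)$, and so $L=R/T\asymp\sqrt{M/m}$.

In both cases $T/\log n\to\infty$. By (3), there are then $\gg RT$ active sites. So (10) and (11) give $\operatorname{Var}|X|\asymp R^2V$, that is, $\sigma^2\asymp1/(kL)$. ∎

Since $\log p(n;k)=\Phi+O(\log n)$ and $J\sim(\pi^2n)^{1/3}$, the proof of Theorem 5 is complete.

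## 4. Limit shape and fluctuations

We first bound the deterministic term.

**Lemma 9.** *With either function $\mathcal E$ of Lemma 1, we have $\|B\|_\infty\ll k^{-1/2}\mathcal E(R)/R$.*

*Proof.* The derivative of $y\,g(\beta y)$ is $g(s)-sv(s)$ at $s=\beta y$. By partial summation,
$$n\|B\|_\infty\ll\int_1^\infty\mathcal E(y)\,\big(g(s)+sv(s)\big)\,dy.$$
For some $\vartheta>1/2$, we have $\mathcal E(y)\ll\mathcal E(R)(y/R)^\vartheta$ when $1\le y\le R$. For $y\ge R$, we have $\mathcal E(y)\le\mathcal E(R)y/R$.

For $s\le1$, the bound $f\ll\min(1,\ell/s)$ gives $g+sv\ll f/s\ll\ell^{1/2}s^{-3/2}$. This range contributes $O(\ell^{1/2}T\mathcal E(R))$.

For $s\ge1$, (7) gives
$$g+sv\ll\ell\big(\mathbf 1_{s\le L}+se^{-|s-L|}+se^{-s}\big).$$
This range contributes $O(\ell R\mathcal E(R))$.

The total is $O(\ell^{1/2}R\mathcal E(R))$, and Lemma 3 concludes. ∎

On $\Pi(n;k)$ we have $\Delta(t)-B(t)=\int_0^t\mathcal M(u)\,du$, where
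$$\mathcal M(u)=\frac1{2n}\sum_{\tau(x)\le u}|x|\,(\omega(x)-\mathbb E\omega(x)).$$
Exchanging the two coordinates of the edges preserves $\mathbb P_{n,k}$ and changes $(\Delta-B)(t)$ into $(\Delta-B)(1-t)$. For tail bounds and tightness it is thus enough to consider $t\le1/2$, where Corollary 7 applies.

*Proof of Theorem 1 for $n^{1/4}\le k<M$.* Let $|z|\le n\beta$. Each site contributes a nonnegative term to the logarithm of the Laplace transform. So Taylor's formula, (11) and Lemma 3 give
$$\log\mathbb Ee^{z\mathcal M(u)}\le\log\mathbb Ee^{z\mathcal M(1)}\ll z^2R^2V/n^2\ll z^2/(n\beta).$$
By Jensen's inequality, for $0\le z\le n\beta$,
$$\mathbb E\exp\Big(z\int_0^{1/2}|\mathcal M|\Big)\le2e^{Cz^2/(n\beta)}.$$
Take $z=c\eta n\beta$ with $\eta\le2$. Markov's inequality and Corollary 7 yield
$$\mathbb P_{n,k}\big[\|\Delta-B\|_\infty>\eta\big]\ll e^{-cn\beta\eta^2}.$$
We have $n\beta\gg k$ and $\|B\|_\infty\ll k^{-1/2}$. By (2), the theorem follows for $Ck^{-1/2}\le\eta\le2$. It is trivial for other $\eta$, after enlarging the constant. ∎

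*Proof of Theorem 2 for $n^{1/4}\le k<M$.* The estimates of $B$ and $\sigma$ are Lemmas 9 and 8. Since $\mathbb E\mathcal M(u)^2\le\sigma^2$, Corollary 7 shows that the derivative of $(\Delta-B)/\sigma$ is bounded in probability in $L^2[0,1]$. This gives tightness in $C[0,1]$.

On $\Pi(n;k)$, the sum $Y$ of Proposition 6, with $A=\mathbb X$, vanishes when $\psi$ is affine. Hence a linear combination $\sum_iz_i(\Delta-B)(t_i)/\sigma$ equals $Y$ with $\psi=\sum_iz_i\psi_{t_i}$.

This $\psi$ is orthogonal to $1$ and $\tau$. Apply Lemma 4 with $a'=(0,0,R\psi/(2n\sigma))$, noting that $R^2\Sigma_{33}=4n^2\sigma^2$. We obtain
$$\operatorname{Var}Y\to\int_0^1\psi^2,\qquad|\operatorname{Cov}(Y,\theta\cdot S_{\mathbb X})|\le n^{o(1)}|\theta|_*/R.$$
By (13), $\min_\theta\operatorname{Var}(\theta\cdot S_{\mathbb X}+Y)\to\int\psi^2$. Evaluating the Gaussian integral of Proposition 6 at $y=\mathbb ES_{\mathbb X}$ now gives
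$$\mathbb E_{n,k}\,e^{iY}\to\exp\Big(-\frac12\int_0^1\psi^2\Big).$$
This is the convergence of the finite-dimensional distributions to those of $\mathcal G$. ∎

## 5. Chains with few vertices

Here we allow $n_1\ge n_2\ge2k$, with $k\le n_1^{1/4}$. On the square we set $\sigma^2=3/(2k)$ and $B=0$. As in [8, 4], we use Valtr's idea [17] of permuting the edges and compare with a continuous model.

Under a measure $\mathbb Q$, let $(a_i)$ and $(b_i)$ be independent uniform compositions of $n_1$ and $n_2$ into $k$ nonnegative parts. Call the family $(a_i,b_i)$ *admissible* if its vectors are nonzero and pairwise non-parallel. Each chain comes from exactly $k!$ admissible families, and (1) makes sense for all families.

The $b_i$ are all positive with probability $\prod_{i<k}\frac{n_2-i}{n_2+i}\ge e^{-Ck^2/n_2}$. Condition on such $b_i$ and on $a_1+a_2$. Then $a_1$ is uniform, and at most one of its values makes the first two vectors parallel. So they are parallel with probability at most
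$$\mathbb E\,\frac1{a_1+a_2+1}=\mathbb Q[a_2=0]\le\frac k{n_1}.$$
Consequently
$$\mathbb Q[\text{admissible}]\ge(1-k^3/n_1)\,e^{-Ck^2/n_2}.\tag{14}$$

Let $\xi_i,\xi_i'$ be independent standard exponential variables, with empirical means $\bar\xi,\bar\xi'$. A multinomial vector with $n_1$ trials and probabilities $\xi_i/(k\bar\xi)$ has the law of $(a_i)$. By Hoeffding's inequality and a union bound over subsets of indices,
$$\mathbb Q\Big[\sum_i\Big|\frac{a_i}{n_1}-\frac{\xi_i}{k\bar\xi}\Big|>\eta\Big]\le2^ke^{-n_1\eta^2/2}.\tag{15}$$
We couple $(b_i)$ with $(\xi'_i)$ in the same way. These two $\ell^1$ errors bound $\|\Delta-\widetilde\Delta\|_\infty$, where
$$\widetilde\Delta(t)=\frac1{2k}\sum_i\big(t\xi_i/\bar\xi-(1-t)\xi_i'/\bar\xi'\big)_+-\frac{t^2}2.$$

The variables $\Lambda_i=\xi_i+\xi_i'$ and $\tau_i=\xi_i'/\Lambda_i$ are independent, with Gamma(2) and uniform laws. We have
$$\|\widetilde\Delta\|_\infty\le|\bar\xi-1|+|\bar\xi'-1|+\int_0^1\Big|\frac1{2k}\sum_i\Lambda_i\mathbf 1_{\tau_i\le u}-u\Big|\,du.$$
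As in Section 4, each of the three terms has Laplace transform at most $2e^{Cz^2/k}$ for $0\le z\le ck$. With (14) and (15), the uniform measure on $\Pi(n_1,n_2;k)$ satisfies, for $\eta\le2$,
$$\Pr[\|\Delta\|_\infty>\eta]\ll e^{Ck^2/n_2}\big(e^{-ck\eta^2}+2^ke^{-cn_2\eta^2}\big).\tag{16}$$
On the square, for $\eta\ge k^{-1/2}$, this is $O(e^{-ck\eta^2})$. This completes the proof of Theorem 1.

For Theorem 2, the probability in (14) tends to $1$, and (15) gives $\sqrt k\,\|\Delta-\widetilde\Delta\|_\infty\to0$ in probability. Consider the function
$$(p,q)\mapsto\frac1{2k}\sum_i\big(tp\xi_i-(1-t)q\xi_i'\big)_+.$$
By the Glivenko–Cantelli theorem, its gradient tends to $\frac12\big(t^2(2-t),-t^2(1-t)\big)$, uniformly in $t$, as $k\to\infty$ and $(p,q)\to(1,1)$. Linearizing at $(1,1)$, we find
$$\sqrt k\,\widetilde\Delta(t)=\frac1{\sqrt k}\sum_i\frac{\Lambda_i}2\psi_t(\tau_i)+o_P(1)$$
uniformly in $t$. The summands are centred and $\mathbb E\Lambda_i^2/4=3/2$. The derivative in $t$ of the normalized sum has bounded mean square, so the sum is tight. The central limit theorem gives $\sqrt k\,\widetilde\Delta\Rightarrow\sqrt{3/2}\,\mathcal G$, which completes the proof of Theorem 2.

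## 6. Rectangles and the limits of universality

We prove Theorem 4. In part (i) we may assume $n_1\ge n_2$ and pass to subsequences.

### 6.1. The condition is sufficient

Let $k\to\infty$ with $k=o(n_2)$. If $k\le n_1^{1/4}$, the result follows from (16). So assume $k>n_1^{1/4}$, and that $k/(n_1n_2)^{1/3}$ has a limit $c_0\in[0,\infty]$. As in [8], let
$$u(\lambda)=\frac1{\zeta(2)}\int_0^\infty s\log\Big(1+\frac\lambda{e^s-1}\Big)ds,\qquad\mathbf c(\lambda)=\frac{\lambda u'(\lambda)}{u(\lambda)^{2/3}}.$$
As $\lambda\to0$, we have $u\sim\lambda u'\sim\lambda$. As $\lambda\to\infty$, we have $u\sim(\log\lambda)^3/\pi^2$ and $\lambda u'\sim3(\log\lambda)^2/\pi^2$. So $\mathbf c$ takes every value in $(0,c_*)$, where $c_*=3\pi^{-2/3}$.

Choose parameters as follows, with $P=(1-\varepsilon)^2n_1n_2$.

- If $c_0<c_*$, fix a small $\varepsilon>0$ and choose a bounded $\lambda$ with $\mathbf c(\lambda)P^{1/3}=k$.
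- If $c_0\ge c_*$, take $\varepsilon=0$ and fix a large $\lambda$.

In both cases put $\kappa=(u(\lambda)P)^{1/3}$ and $\beta_i=\kappa/((1-\varepsilon)n_i)$. Then $\kappa\ll k$, so $\beta_1,\beta_2\to0$. Also $\log n_1+|\log\lambda|=o(\kappa)$.

In this subsection, write $s(x)=\beta_1x_1+\beta_2x_2$ and $\tau(x)=\beta_2x_2/s(x)$. Let $\mathbb X^\circ$ be $\mathbb X$ without its two axis vectors. For continuous $\chi:[0,1]\to[\frac12,\frac32]$,
$$\sum_{x\in\mathbb X^\circ}\log\Big(1+\frac\lambda{e^{\chi(\tau(x))s(x)}-1}\Big)\sim\frac{u(\lambda)}{\beta_1\beta_2}\int_0^1\chi^{-2}=\kappa\int_0^1\chi^{-2}.\tag{17}$$
Indeed, by Möbius inversion, the points $(\beta_1x_1,\beta_2x_2)$ equidistribute with density $1/(\zeta(2)\beta_1\beta_2)$, whatever the ratio $\beta_1/\beta_2$. After division by $\lambda$, the summand extends continuously to $\lambda=0$ and is at most $1/(e^{s/2}-1)$. Small and large values of $s$ are controlled by
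$$\#\{x\in\mathbb X^\circ:s(x)\le y\}\le y^2/(\beta_1\beta_2).$$
The two axis vectors add only $O(\log n_1)$ to (17).

*Upper bound.* Fix $t$ and a small $\eta>0$, and let $\psi(\tau)=\pm((t-\tau)_+-t^2/2)$. On $\Pi(n_1,n_2;k)$,
$$\sum_x\omega(x)s(x)=\frac{2\kappa}{1-\varepsilon},\qquad\sum_x\omega(x)s(x)\psi(\tau(x))=\pm\frac{2\kappa}{1-\varepsilon}\Delta(t).$$
Take $\chi=1-z\psi$ with $0<z\le\frac12$. Since $\int\psi=0$, we have $\int\chi^{-2}\le1+Cz^2$.

A chain with $\pm\Delta(t)>\eta$ has weight at least $\lambda^k\exp(-2\kappa(1-z\eta)/(1-\varepsilon))$ in the partition function associated with $\chi$. Choosing $z=\eta/C$, we get
$$\log\#\{\text{chains with }|\Delta(t)|>\eta\}\le-k\log\lambda+\big(3-c\eta^2+O(\varepsilon)+o(1)\big)\kappa,\tag{18}$$
with absolute constants.

If $c_0\ge c_*$, the right-hand side is negative once $\lambda$ is large enough, because $3u(\lambda)^{1/3}\sim c_*\log\lambda$. In that case there is eventually no such chain.

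*Lower bound when $c_0<c_*$.* Here $\kappa\asymp k$. Consider the Gibbs measure on $\mathbb X^\circ$ with weights $\lambda^Ke^{-\beta_1X_1-\beta_2X_2}$. The argument for (17) gives $\mathbb EK\sim\lambda u'(\lambda)/(\beta_1\beta_2)=k$ and $\operatorname{Var}K\asymp k$. Multiplying $\lambda$ by $1+o(1)$, which does not affect (17) or (18), we arrange that $\mathbb EK=k-2$.

The local limit theorem for sums of independent Bernoulli variables then gives $\mathbb P[K=k-2]\gg k^{-1/2}$. By (17) with $\chi=1-z\tau$ and $\chi=1-z(1-\tau)$,
$$\log\mathbb Ee^{z\beta_iX_i}=\frac{\kappa z}{1-z}+o(\kappa)\qquad(|z|\le\tfrac12).$$
So $|\beta_iX_i-\kappa|\le\varepsilon\kappa$ for $i=1,2$, except with exponentially small probability.

A configuration satisfying these conditions and $K=k-2$ has $X_i<n_i$. Adding a horizontal and a vertical edge maps such configurations injectively into $\Pi(n_1,n_2;k)$. Each has weight at most $\lambda^{k-2}e^{-2(1-\varepsilon)\kappa}$. Hence
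$$\log|\Pi(n_1,n_2;k)|\ge-k\log\lambda+(3-2\varepsilon-o(1))\kappa.$$
Comparing with (18) for small $\varepsilon$, we find that $\Delta(t)\to0$ in probability. Since $\Delta$ is $1$-Lipschitz, $d_H\to0$ in probability.

### 6.2. The condition is necessary

Chains with a bounded number of edges stay at a positive distance from $\mathcal P$. So suppose that $k\to\infty$ and $k\ge\alpha n_2$ for some $\alpha>0$. Constants may now depend on $\alpha$.

At least $k/2$ edges satisfy both $a_i\le4n_1/k$ and $b_i\le4n_2/k$. They are distinct vectors, and at most two lie on the axes. Hence $k^3\ll n_1n_2$, and so $k\ll n_1/k$.

We bound a third moment by resampling a pair of edges, as in Kac's collision model. Label the edges uniformly at random. Condition on all the $b_i$ and on $a_3,\dots,a_k$, hence on $A=a_1+a_2$. Then $a_1$ is uniform on $\{0,\dots,A\}$ deprived of at most $2k$ values, because each possible parallelism excludes at most one value. If $A\ge16k$, the conditional mean of $a_1^3$ is therefore at most
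$$\frac{A^2(A+1)^2}{4(A+1-2k)}\le\frac{A^3}3.$$
By exchangeability,
$$\mathbb Ea_1^3\le\frac23\mathbb Ea_1^3+2\,\mathbb Ea_1^2a_2+(16k)^3,\qquad\mathbb Ea_1^2a_2\le\frac{n_1}{k-1}\big(\mathbb Ea_1^3\big)^{2/3}.$$
It follows that $\mathbb Ea_1^3\ll(n_1/k)^3$.

Let $t\le1/2$. A non-horizontal edge contributes to (1) only if $a_i\ge n_1/(2tn_2)\gg n_1/(tk)$. Its contribution is then at most $ta_i/n_1\ll t^3k^2a_i^3/n_1^3$. The horizontal edge contributes at most $(\sum_ia_i^3)^{1/3}/n_1$. Thus
$$\mathbb E\Delta(t)\le-t^2/2+O(t^3+k^{-2/3}).$$
For a small fixed $t$, this stays below a negative constant. Since $\Delta$ is bounded, it cannot tend to $0$ in probability. This proves part (i).

### 6.3. Nearly square boxes

Fix a large multiple $D$ of $24$, and put $w_i=\varphi(J+i)/(J+i)$. There are arbitrarily large integers $J$ such that
$$w_i\le1/D\quad(1\le i\le D/3),\qquad\sum_{D/3<i\le3D/8}w_i\ge D/48.\tag{19}$$
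To find them, we use a device of Erdős [10]. For $i\le D/3$, choose disjoint finite sets of primes greater than $D$, each with $\prod(1-1/p)\le1/D$. Impose $J\equiv-i$ modulo the primes of the $i$-th set. Along this progression, each $w_i$ with $D/3<i\le D$ has mean value at least $\prod_p(1-p^{-2})>1/2$. This gives (19).

Let $\mathcal A=\{x\in\mathbb X:x_1+(1-D/J)x_2\le J\}$. Put $k=|\mathcal A|\asymp J^2$ and $(n_1,n_2)=\sum_{x\in\mathcal A}x$. Among chains with $k$ edges, the one with edge set $\mathcal A$ is the unique minimizer of $X_1+(1-D/J)X_2$. So it is the only element of $\Pi(n_1,n_2;k)$.

Write $(n_1,n_2)=\bar n(1+\delta,1-\delta)$, where $\bar n\asymp J^3$ and $\delta\ll D/J$. Let
$$h(t)=\frac1{\bar n}\sum_{x\in\mathcal A}|x|(t-\tau(x))_+.$$
This is the maximum of $t(1+\delta)y_1-(1-t)(1-\delta)y_2$ on the rescaled chain. On $\mathcal P$, the same maximum equals
$$\frac{t^2(1+\delta)^2}{1+\delta(2t-1)},$$
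which is a cubic polynomial in $t$ up to $O(\delta^2)$. Hence the fourth difference $\nabla h=\sum_{l=0}^4(-1)^l\binom4lh(l/8)$ is $O(d_H+\delta^2)$.

On the other hand, $\bar n\nabla h=\sum_{x\in\mathcal A}|x|\phi(\tau(x))$, where
$$\phi(\tau)=\sum_{l=0}^4(-1)^l\binom4l\Big(\frac l8-\tau\Big)_+.$$
By (5), the shells $j\le J$ contribute $O(J^2)$, with an absolute constant. For $1\le i\le D$, the set $\mathcal A$ contains the points of shell $J+i$ with $\tau\ge iJ/(D(J+i))$. For large $J$ it meets no further shell. By Lemma 1(i), shell $J+i$ contributes
$$J^2\Big(w_i\int_{i/D}^1\phi+o(1)\Big).$$

The function $\phi$ is nonnegative on $[\frac13,1]$, and $\int_{3/8}^1\phi=1/128$. So (19) gives $\bar n\nabla h\ge(cD-C)J^2$. Thus $\sqrt k\,d_H\gg D$ for all large $J$ satisfying (19). Letting $D\to\infty$ slowly enough proves part (ii). ∎

## 7. The role of the zeros of the zeta function

*Proof of Theorem 3.* By Theorem 2, statement 2 amounts to $\|B\|_\infty=o(\sigma)$ in the stated range.

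Assume statement 1. We may suppose $k\ge n^{1/4}$, since $B=0$ otherwise. Lemmas 8 and 9, with $R\gg n^{1/3}$, give for every small $\varepsilon'>0$
$$\frac{\|B\|_\infty}\sigma\ll n^{(\Theta-1+\varepsilon')/3}\Big(\frac Mm\Big)^{1/4}\ll n^{\varepsilon'/3-\varepsilon/4}.$$
This tends to $0$ when $\varepsilon'$ is small enough.

Conversely, assume statement 2. For an integer $J\to\infty$, take $n=n_J^*$ and $m=\lceil n^{(4\Theta-2)/3+\varepsilon}\rceil$, with $\varepsilon$ small. By Lemma 8,
$$T\asymp J^{2\Theta-1+3\varepsilon/2},\qquad\gamma/\beta=J+o(T),\qquad n\sigma\asymp J^{3/2}T^{1/2}\ll J^{1+\Theta+\varepsilon}.$$
By (6) and $|e_j|\ll\log2j$, replacing $g(\beta j)$ with $\mathbf 1_{j\le J}$ in (9) changes $2nB$ by $O(JT\log J)$. Since $B(\frac12)=o(\sigma)$, we obtain
$$\sum_{j\le J}j\,e_j(\tfrac12)\ll J^{1+\Theta+2\varepsilon}.$$
As $\varepsilon$ is arbitrary, the Dirichlet series $\sum_je_j(\frac12)j^{-s}$ converges for $\Re s>\Theta$.

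Now $q_d(\frac12)$ equals $1/(8d)$ for odd $d$ and $0$ for even $d$. So Lemma 1 gives, for $\Re s>1$,
$$\sum_j\frac{e_j(1/2)}{j^s}=\frac18+\frac{(1-2^{-s-1})\,\zeta(s+1)}{8\,\zeta(s)}.$$
The numerator does not vanish for $\Re s>0$. Hence $\zeta$ has no zero with $\Re s>\Theta$. ∎
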